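# A Short Proof that Affine Images of the Cube Can Be Learned Robustly with Optimal Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, Kothari and Vempala showed that the uniform distribution on an unknown parallelepiped can be learned from an $\varepsilon$-corrupted sample, in polynomial time, to total variation distance $O(\varepsilon)$. We give a simpler algorithm and a short, elementary proof. One fixed-point iteration corrects the direction, position and width of each pair of facets simultaneously, and one application of Cauchy–Schwarz bounds the adversary's total effect on all facets and all rounds. We also construct the starting point directly, without the sum-of-squares method. The only learning-theoretic result we quote is the Vapnik–Chervonenkis inequality.

## 1 Introduction

Let $H=A[-1,1]^d+a$ be an unknown parallelepiped, with $A$ invertible. Suppose $n$ independent uniform points are drawn from $H$, and an adversary who sees them all replaces at most $\varepsilon n$ of them by arbitrary points. From this *$\varepsilon$-corrupted sample* we want a parallelepiped $\widehat H$ for which $d_{TV}(\widehat H,H)$, the total variation distance between the two uniform distributions, is small.

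Without corruption, this is a basic case of independent component analysis (ICA), and fourth moments solve it [FJK96, NR09]. Robust high-dimensional estimators [DKK+16, LRV16] led to robust versions of that method. In particular, Kothari and Steurer [KS17] used sum-of-squares relaxations to recover each column of $A$ to relative error $\varepsilon^{\Omega(1)}$. This does not suffice for total variation, because the errors at the $2d$ facets add up. Jia, Kothari and Vempala [JKV23] overcame this obstacle and reached the optimal error $O(\varepsilon)$.

**The Earlier Proof:** The algorithm of [JKV23] starts from the estimate of [KS17]. It alternates between a procedure for shifts and scalings and a robust gradient descent for rotations. Each procedure is analyzed twice, first alone and then in the presence of the other's error. The analysis uses a series of estimates for logconcave densities and caps of the cube, together with sharp bounds on sections and slabs of the cube [Bal86, BK03]. We know of no other proof.

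**Our Result:** We give a new proof of the main theorem of [JKV23].

**Theorem 1.1.** *There is a polynomial-time algorithm that, given $\varepsilon,\beta\in(0,1)$ and an $\varepsilon$-corrupted sample of size $n\ge \mathrm{poly}(d,1/\varepsilon,\log(1/\beta))$ from a parallelepiped $H\subset\mathbb R^d$, outputs with probability at least $1-\beta$ a parallelepiped $\widehat H$ with $d_{TV}(\widehat H,H)=O(\varepsilon)$.*

No bound depends on the condition number of $A$. We count real arithmetic operations, and treat symmetric eigendecomposition and Gaussian sampling as exact primitives. We do not optimize constants or exponents.

### 1.1 Approach and techniques

Write $H=\{y:|s_i(y)|\le1\text{ for all }i\}$, where the affine functions $s_i$ are the coordinates of $A^{-1}(y-a)$. As in [JKV23], it suffices to make the *sum* of the errors in these functions small. We prove the following form of that fact in Section 2.2.

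**Lemma 1.2.** *Let $f_1,\dots,f_d$ be affine functions with $\eta:=\sum_i(\mathbb E_{y\sim H}(f_i-s_i)^2)^{1/2}\le1/4$. Then $\widehat H=\{y:|f_i(y)|\le1\text{ for all }i\}$ is a parallelepiped, and $d_{TV}(\widehat H,H)\le6\eta$.*

To improve $f_i$, we use the *band* of points where $|f_i|$ is within $t$ of $1$, with $t$ a large constant times the current error. At this width, the signed first moment of the band is essentially a linear function of the error. Subtracting it shrinks the error by a constant factor, whether the error is a tilt, a shift or a scaling. We then shrink $t$ and repeat. All facets use the same widths, and no step size has to be estimated.

The adversary may spoil this process for facet $i$ at some width. We never try to detect this. The later steps have geometrically decreasing lengths, so the final error in $f_i$ is at most a constant times that width.

It remains to bound the sum $S$ of these widths. We combine the spoiled statistics into one function whose mean the adversary has moved by $\Omega(S)$. A check on bands and their pairwise intersections ensures that its second moment is $O(S+S^2)$. Cauchy–Schwarz then gives $S^2=O(\varepsilon)(S+S^2)$, so $S=O(\varepsilon)$.

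From [JKV23] we keep the plan of refining a warm start using first moments near the facets, and the important idea of checking pairwise intersections and exploiting them by a second-moment argument. What is new is the single linearized update and the accounting by first spoiled round. Together they replace both procedures of that paper, their alternation, and the convex geometry.

The other ingredients are known. Outlier removal in shrinking bands was used for halfspaces in [ABL17, DKS18], and our update has the form of a FastICA step [Hyv99]. Filtering comes from [DKK+16], and rerunning a non-robust method after each filter step follows [DKK+19]. Our warm start, which is the part that [JKV23] quote from [KS17], combines Good's formula for cumulants [Goo75] with random contractions [MSS16, SS17].

## 2 Preliminaries

We write $\mu[F]=\int F\,d\mu$, and $\|\cdot\|$ for the Euclidean or operator norm. Constants in $O(\cdot)$ are absolute, and a vector or matrix written $O(r)$ has norm $O(r)$. We assume that $\varepsilon$ is below a small absolute constant, chosen after all other constants. Otherwise Theorem 1.1 is trivial.

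To make affine functions linear, replace each point $y$ by $(1,y)\in\mathbb R^{d+1}$. Put $s=(s_0,s_1,\dots,s_d)$ with $s_0=1/\sqrt3$. Under the true distribution, whose expectation we denote by $\mathbb E$, the variables $s_1,\dots,s_d$ are independent and uniform on $[-1,1]$, and $\mathbb E\,ss^\top=I/3$. A clean point is now
$$x=Ms$$
for an unknown invertible matrix $M$. The algorithm may apply an invertible linear map to all points, and $M$ always denotes the matrix in the current coordinates. Let
$$m_j=Me_j,\qquad w_i^*=M^{-\top}e_i,\qquad\text{so that}\quad w_i^*\cdot x=s_i .$$

### 2.1 Robust Estimation

The two lemmas here are standard (see [DK23]) and apply to corrupted lists of points from any set. Let $x_1,\dots,x_n$ be the clean points, $P$ the uniform measure on them, and $y_1,\dots,y_n$ the corrupted points. Let $\mathcal O$ be the set of replaced indices.

A *weighting* is a measure $Q=\frac1n\sum_k\omega_k\delta_{y_k}$ with $\omega_k\in[0,1]$. It is *safe* if
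$$\sum_{k\notin\mathcal O}(1-\omega_k)\le\sum_{k\in\mathcal O}(1-\omega_k).$$
Unit weights are safe. To *filter by* a function $q\ge0$ is to multiply each $\omega_k$ by $1-q(y_k)/q_{\max}$, where $q_{\max}$ is the largest value of $q$ at a point of positive weight. Each filter step sets a new weight to zero, so there can be at most $n$ of them.

**Lemma 2.1.** *Let $Q$ be safe.*

*(a) Every function $F$ satisfies $(Q[F]-P[F])^2\le2\varepsilon\,(P[F^2]+Q[F^2])$. If $F\ge0$, then also $P[F]-Q[F]\le\sqrt{2\varepsilon P[F^2]}$.*

*(b) If $q\ge0$ and $Q[q]>2P[q]$, then filtering by $q$ gives a safe weighting.*

*Proof.* (a) We have
$$n(P-Q)=\sum_{k\notin\mathcal O}(1-\omega_k)\delta_{x_k}+\sum_{k\in\mathcal O}(\delta_{x_k}-\omega_k\delta_{y_k}).$$
By safety, $|P-Q|$ has total mass at most $2|\mathcal O|/n\le2\varepsilon$. Apply Cauchy–Schwarz, using $|P-Q|\le P+Q$ for the first claim and $(P-Q)_+\le P$ for the second.

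(b) The total weight removed is $nQ[q]/q_{\max}$. At most $nP[q]/q_{\max}$ of it, which is less than half, is removed outside $\mathcal O$. ∎

The next lemma is needed only for the warm start.

**Lemma 2.2.** *Let $Q$ be safe, and let $\Phi$ be a vector-valued function whose covariance under $P$ is at most $\sigma^2I$. Put $\mu=Q[\Phi]/Q[1]$, and let $\lambda,u$ be the top eigenvalue and a corresponding unit eigenvector of $Q[(\Phi-\mu)(\Phi-\mu)^\top]$.*

*If $\lambda\le4\sigma^2$, then $\|\mu-P[\Phi]\|\le4\sigma\sqrt\varepsilon$. Otherwise $q=(u\cdot(\Phi-\mu))^2$ satisfies $Q[q]>2P[q]$.*

*Proof.* For a unit vector $v$, let $F=v\cdot(\Phi-\mu)$. Then $Q[F]=0$, $Q[F^2]\le\lambda$ and $P[F^2]\le\sigma^2+P[F]^2$. Lemma 2.1(a) therefore gives $P[F]^2\le3\varepsilon(\lambda+\sigma^2)$, which proves the first claim. If $\lambda>4\sigma^2$, take $v=u$ to get $P[q]\le\sigma^2+3\varepsilon(\lambda+\sigma^2)<\lambda/2=Q[q]/2$. ∎

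### 2.2 Cubes

Expanding the fourth power shows that
$$\mathbb E(b\cdot s)^4=O(\|b\|^4)\quad\text{for all }b\in\mathbb R^{d+1}.\tag{1}$$
This remains true if one coordinate of $s$ is fixed to $\pm1$.

We need just one property of the clean sample.

**Lemma 2.3.** *Let $\alpha=\varepsilon^2/(d+1)^4$. If $n\ge\mathrm{poly}(d,1/\varepsilon,\log(1/\beta))$, then with probability at least $1-\beta/2$,*
$$\big|P[1_R\,p]-\mathbb E[1_R\,p]\big|\le\alpha\tag{2}$$
*for every monomial $p$ in $s$ of degree at most $8$ and every Boolean combination $R$ of at most $8$ halfspaces, including the whole space.*

*Proof.* Suppose a family of sets cuts out at most $N$ subsets of any $n$ points. The Vapnik–Chervonenkis inequality [DGL96, Theorem 12.5] states that all its empirical frequencies are within $r$ of their probabilities, except with probability $8Ne^{-nr^2/32}$.

For fixed $p$, the sets $R\cap\{p>\theta\}$ with $\theta\in\mathbb R$ form such a family, with $N=n^{O(d)}$. Take $r=\alpha/3$ and use $1_Rp=-1_R+\int_{-1}^11_{R\cap\{p>\theta\}}\,d\theta$. Finish with a union bound over the $O(d^8)$ monomials. ∎

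From now on we assume (2). It is a statement about $s$ alone, so we may use it for coordinates and halfspaces that depend on the data.

*Proof of Lemma 1.2.* Total variation distance is affinely invariant, so we may take $H=[-1,1]^d$. Write $f_i=s_i+v_i\cdot s$, and let $\rho=\sum_i\|v_i\|=\sqrt3\,\eta<1/2$.

Write $v_i\cdot s=v_{ii}s_i+h_i$, where $h_i$ is independent of $s_i$. If $|f_i|>1$ at a point of $H$, then $|s_i|>1-|v_{ii}|-|h_i|$. This has probability at most $|v_{ii}|+\mathbb E|h_i|\le2\|v_i\|$. Hence $\mathrm{vol}(H\cap\widehat H)\ge(1-2\rho)\mathrm{vol}(H)$.

The linear part of $(f_1,\dots,f_d)$ is $I+V$, where $V=(v_{ij})_{i,j\ge1}$. By Schur triangularization, the eigenvalues of $V$ are $\lambda_j=z_j^*Vz_j$ for an orthonormal basis $(z_j)$ of $\mathbb C^d$. Cauchy–Schwarz in $j$ gives
$$\sum_j|\lambda_j|\le\sum_i\sum_j|(z_j)_i|\,|(Vz_j)_i|\le\sum_i\|v_i\|=\rho .$$
Thus $|\det(I+V)|\ge\prod_j(1-|\lambda_j|)\ge1-\rho$. So $\widehat H$ is a parallelepiped of volume at most $\mathrm{vol}(H)/(1-\rho)$, and
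$$d_{TV}(\widehat H,H)=1-\frac{\mathrm{vol}(H\cap\widehat H)}{\max\{\mathrm{vol}(H),\mathrm{vol}(\widehat H)\}}\le1-(1-2\rho)(1-\rho)\le6\eta.\qquad∎$$

## 3 Robustly Learning the Facets from a Warm Start

This section contains the main argument. It uses two absolute constants, $\gamma\le1/10$ from Lemma 3.4 and $C_0$ from Lemma 3.5.

**Theorem 3.1.** *Suppose the singular values of $M$ lie in $[1-\gamma^2,1+\gamma^2]$, and $\|w_i^0-w_i^*\|\le\gamma^3$ for all $i\in[d]$. Then Algorithm 3.2 runs in polynomial time and returns vectors $\hat w_i$ with $\sum_i\|\hat w_i-w_i^*\|=O(\varepsilon)$.*

We assume these hypotheses throughout the section. Let $t_k=\gamma^2(3/4)^k$, and let $K=O(\log(d/\varepsilon))$ be the first index with $t_K<\varepsilon/d$. Define
$$\phi_t(z)=1\{|z-1|\le t\}-1\{|z+1|\le t\}.$$

**Algorithm 3.2.**

**Input:** The corrupted sample and $w_1^0,\dots,w_d^0$. Initially $Q$ has unit weights.

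1. **Iterate:** For each $i\in[d]$ and $k=0,\dots,K-1$, compute
$$w'=(1+t_k)\,w_i^k-Q\big[\phi_{t_k}(w_i^k\cdot x)\,x\big].$$
Set $w_i^{k+1}=w'$ if $\|w'-w_i^k\|\le t_k$, and $w_i^{k+1}=w_i^k$ otherwise.

2. **Check:** For $k<K$, let $B_i^k=\{x:\phi_{t_k}(w_i^k\cdot x)\ne0\}$. A *region* $R$ is either a band $B_i^k$, with $\tau(R)=t_k$, or an intersection $B_i^k\cap B_j^{l}$ with $i\ne j$, with $\tau(R)=t_kt_l$. Test whether every region satisfies
$$\big\|Q[1_R\,xx^\top]\big\|\le2C_0\,\tau(R).\tag{3}$$

3. **Filter:** If (3) fails, pick any violating $R$ and a top unit eigenvector $u$ of its matrix. Filter by $1_R(u\cdot x)^2$, and redo Step 1 from the original vectors $w_i^0$.

4. **Return:** Otherwise output $\hat w_i=w_i^K$ for $i\in[d]$.

### 3.1 Outline of analysis

Whatever the weights are, step $k$ has length at most $t_k$. Hence
$$\|w_i^K-w_i^k\|\le4t_k\qquad\text{and}\qquad\|w_i^k-w_i^*\|\le\gamma^3+4\gamma^2\le1/10.\tag{4}$$
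The effect of the corruption on round $k<K$ for index $i$ is
$$\Delta_i^k=(Q-P)\big[\phi_{t_k}(w_i^k\cdot x)\,x\big].$$
Call the pair $(i,k)$ *spoiled* if $\|\Delta_i^k\|>\gamma^2t_k$.

Section 3.2 shows that the error contracts until the first spoiled round. Section 3.3 shows that the clean sample passes the check, so filtering is safe. Section 3.4 proves the following bound.

**Proposition 3.3.** *Suppose $Q$ is safe and passes the check. If $J\subseteq[d]$ and $(i,k_i)$ is spoiled for each $i\in J$, then $\sum_{i\in J}t_{k_i}\le12C_0\varepsilon/\gamma^4$.*

### 3.2 One round contracts the error

**Lemma 3.4.** *The following holds if $\gamma$ is a small enough absolute constant. Let $\varepsilon/d\le t\le\gamma^2$ and $\|w-w_i^*\|\le\gamma t$. If $g$ is within $\gamma^2t$ of $P[\phi_t(w\cdot x)x]$, then*
$$\|(1+t)w-g-w_i^*\|\le\tfrac34\gamma t .$$

*Proof.* The constants in $O(\cdot)$ below do not depend on $\gamma$. Let $v=w-w_i^*$. Let $x^\pm$ be the point $x=Ms$ with $s_i$ reset to $\pm1$, and put
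$$r=1-s_i,\qquad\xi=v\cdot x^+,\qquad c=w\cdot m_i=1+O(\gamma t).$$
Then $r$ is uniform on $[0,2]$ and independent of $x^+$. Moreover,
$$x=x^+-r\,m_i,\qquad w\cdot x=1+\xi-cr .$$
So the event $B^+=\{|w\cdot x-1|\le t\}$ says that $cr\in[\xi-t,\xi+t]$. Given $x^+$, it has probability $\ell/(2c)$, where $\ell$ is the length of $[\xi-t,\xi+t]\cap[0,2c]$. Therefore
$$\mathbb E[1_{B^+}x]=\frac1{2c}\mathbb E[\ell\,x^+]-\mathbb E[1_{B^+}r]\,m_i .$$

We always have $0\le\ell\le2t$, and $\ell=t+\xi$ when $|\xi|\le t$. Hence $|\ell-t-\xi|\le2\xi^2/t$ in all cases. We now simplify the last display in three steps.

- On $B^+$ we have $r\le(t+|\xi|)/c$, so the last term has norm $O(t\,\mathbb E[t+|\xi|])=O(t^2)$.
- Since $\|\mathbb E[\ell x^+]\|\le2t\max_{\|u\|=1}\mathbb E|u\cdot x^+|=O(t)$, replacing $c$ by $1$ costs $O(t^2)$.
- Replacing $\ell$ by $t+\xi$ costs at most $\max_{\|u\|=1}\mathbb E[\xi^2|u\cdot x^+|]/t$. By Cauchy–Schwarz and (1), this is $O(\|v\|^2/t)$.

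All three errors are $O(\gamma^2t)$. The same argument applies to $B^-=\{|w\cdot x+1|\le t\}$, with $r=1+s_i$ and $\xi=-v\cdot x^-$. Thus
$$\mathbb E[1_{B^\pm}x]=\tfrac12\mathbb E\big[(t\pm v\cdot x^\pm)\,x^\pm\big]+O(\gamma^2t).$$
Now $x^+-x^-=2m_i$. Also $\frac12\mathbb E[x^+x^{+\top}+x^-x^{-\top}]=MDM^\top$, where $D$ is diagonal, with $D_{ii}=1$ and all other diagonal entries equal to $1/3$. Subtracting the two estimates gives
$$\mathbb E[\phi_t(w\cdot x)\,x]=t\,m_i+MDM^\top v+O(\gamma^2t).\tag{5}$$

By (2), replacing $\mathbb E$ by $P$ changes the left side by at most $4\alpha\sqrt{d+1}\le4\varepsilon t\le\gamma^2t$. So (5) also holds with $g$ on the left. Since $m_i=MM^\top w_i^*=w+O(\gamma^2)$, we obtain
$$(1+t)w-g-w_i^*=(I-MDM^\top)v+O(\gamma^2t).$$
The eigenvalues of $MDM^\top$ lie between $(1-\gamma^2)^2/3$ and $(1+\gamma^2)^2$. The right side therefore has norm at most $\frac23\gamma t+O(\gamma^2t)$, which is at most $\frac34\gamma t$ for small $\gamma$. ∎

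### 3.3 The clean sample passes the check

**Lemma 3.5.** *There is an absolute constant $C_0$ such that, in every execution of Step 2, every region satisfies $\|P[1_R\,xx^\top]\|\le C_0\,\tau(R)$.*

*Proof.* Let $J$ be the set of one or two indices that define $R$, and let $w_j$, for $j\in J$, be the vectors defining its bands. Condition on all coordinates of $s$ outside $J$.

The map $(s_j)_{j\in J}\mapsto(w_j\cdot x)_{j\in J}$ is then affine. By (4), its matrix $(w_j\cdot m_{j'})_{j,j'\in J}$ is entrywise within $1/5$ of the identity, so its determinant is at least $3/5$. A band with parameter $t$ confines $w_j\cdot x$ to a set of length $4t$. Hence the conditional probability of $R$ is at most $\frac53\,2^{|J|}\tau(R)\le7\tau(R)$.

The vector $x'=\sum_{j\notin J}s_jm_j$ is fixed by the conditioning, and $\|x-x'\|\le4$. So for every unit vector $u$,
$$\mathbb E[1_R(u\cdot x)^2]\le7\tau(R)\,\mathbb E(|u\cdot x'|+4)^2=O(\tau(R)).$$
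By (2), passing to $P$ adds at most $\|M\|^2(d+1)\alpha\le4(\varepsilon/d)^2\le4\tau(R)$. ∎

### 3.4 The spoiled bands have small total width

*Proof of Proposition 3.3.* Let $S=\sum_{i\in J}t_{k_i}$ and $B_i=B_i^{k_i}$. Let $u_i$ be the unit vector in the direction of $\Delta_i^{k_i}$, and define
$$F(x)=\sum_{i\in J}\phi_{t_{k_i}}(w_i^{k_i}\cdot x)\,(u_i\cdot x).$$
Then $Q[F]-P[F]=\sum_{i\in J}\|\Delta_i^{k_i}\|\ge\gamma^2S$. On the other hand,
$$F^2\le\sum_{i,j\in J}1_{B_i\cap B_j}\,\frac{(u_i\cdot x)^2+(u_j\cdot x)^2}{2}.$$
Each $B_i\cap B_j$ is a region. The values of $\tau$ sum to $S$ over the terms with $i=j$, and to at most $S^2$ over the rest. So (3) and Lemma 3.5 give $P[F^2]+Q[F^2]\le3C_0(S+S^2)$. By Lemma 2.1(a),
$$\gamma^4S^2\le6C_0\,\varepsilon\,(S+S^2).$$
For $\varepsilon\le\gamma^4/(12C_0)$, this yields $S\le12C_0\varepsilon/\gamma^4$. ∎

### 3.5 Proof of Theorem 3.1

Whenever Step 3 filters by a function $q$, Lemma 3.5 gives $Q[q]>2C_0\tau(R)\ge2P[q]$. So $Q$ stays safe, by Lemma 2.1(b). There are at most $n$ restarts, and each takes polynomial time.

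Consider the last pass. Let $k_i$ be the first $k$ for which $(i,k)$ is spoiled, or $k_i=K$ if there is none. We claim that
$$\|w_i^k-w_i^*\|\le\gamma t_k\qquad\text{for all }k\le k_i .$$
For $k=0$ this is the hypothesis. If it holds for some $k<k_i$, then Lemma 3.4 puts the proposed vector $w'$ within $\gamma t_{k+1}$ of $w_i^*$. In particular $\|w'-w_i^k\|\le2\gamma t_k\le t_k$, so $w'$ is accepted. This proves the claim.

By (4), it follows that $\|\hat w_i-w_i^*\|\le5t_{k_i}$. In the sum over $i$, the indices with $k_i=K$ contribute at most $5dt_K<5\varepsilon$. The others contribute $O(\varepsilon)$, by Proposition 3.3. ∎

## 4 Warm Start

Theorem 3.1 needs each facet only to constant accuracy, and moments suffice for that.

**Theorem 4.1.** *Algorithm 4.2 runs in polynomial time. It finds coordinates in which the singular values of $M$ are $1\pm O(\sqrt\varepsilon)$. With probability at least $1-\beta/2$, it returns $d$ vectors that, up to order and signs, satisfy $\|w_i^0-w_i^*\|=O(\sqrt\varepsilon)$.*

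We apply Lemma 2.2 to matrices and tensors by viewing them as vectors with the Frobenius norm. For a symmetric 4-tensor $T$ and a matrix $G$, let $T(G)$ be the symmetric matrix with entries $T(G)_{jk}=\sum_{l,m}T_{jklm}G_{lm}$. With $\mathbf i=\sqrt{-1}$, put
$$\Psi(x,x',x'',x''')=-\tfrac{15}{8}\,\mathrm{Re}\,(x+\mathbf ix'-x''-\mathbf ix''')^{\otimes4}.$$
The absolute constants $C_1$ and $C_2$ below come from Lemmas 4.3 and 4.5.

**Algorithm 4.2.**

1. **Whiten:** Start with unit weights. Change coordinates so that $Q[xx^\top]/Q[1]=I/3$. Apply the test of Lemma 2.2 with $\Phi=xx^\top$ and $\sigma=C_1$. If $\lambda>4\sigma^2$, filter by $q$, then repeat the change of coordinates and the test.

2. **Estimate the Cumulant:** Give unit weights to all $n^4$ quadruples of sample points. Filter as in Lemma 2.2, with $\Phi=\Psi$ and $\sigma=C_1$, until $\lambda\le4\sigma^2$. Let $T$ be the final value of $\mu$.

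3. **Contract:** Repeat the following $\lceil(2d)^{C_2}\log(2d/\beta)\rceil$ times. Draw a matrix $G$ with independent standard Gaussian entries, and let $u$ be a top unit eigenvector of $T(G)$. If the top eigenvalue of $T(uu^\top)$ is at least $3/4$, store a corresponding unit eigenvector.

4. **Return:** Output a maximal set of stored vectors whose pairwise inner products are at most $1/2$ in absolute value.

**Lemma 4.3.** *If $\|M\|\le2$, then the covariances of $xx^\top$ under $P$ and of $\Psi$ under the product measure $P^4$ are at most $C_1^2I$. Moreover, $\|P^4[\Psi]-\sum_{j=1}^dm_j^{\otimes4}\|_F=O(\varepsilon)$.*

*Proof.* The two statistics are images under $M^{\otimes2}$ and $M^{\otimes4}$ of the same statistics of $s$, so we may take $M=I$.

First consider the true distribution, and let $\zeta=s+\mathbf is'-s''-\mathbf is'''$. Then $\zeta_0=0$, and $\zeta_1,\dots,\zeta_d$ are independent and bounded. Since $\mathbf i\zeta_j$ has the same law as $\zeta_j$, we have $\mathbb E\zeta_j=\mathbb E\zeta_j^2=\mathbb E\zeta_j^3=0$. For $j\ge1$, expansion gives $\mathbb E\zeta_j^4=4(\frac15-\frac39)=-\frac8{15}$. Hence $\mathbb E\Psi=\sum_{j=1}^de_j^{\otimes4}$.

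Take two entries of $s^{\otimes2}$, or two of $\zeta^{\otimes4}$, and suppose some index $j\ge1$ occurs in the first but not in the second. If the first involves only $j$, the entries are independent. Otherwise it has a mean-zero factor that is independent of all other factors in both entries. Either way, they are uncorrelated.

Each row of the (Hermitian) covariance matrix therefore has $O(1)$ nonzero entries, all bounded. So the matrix has norm $O(1)$, and taking real parts cannot increase a variance.

Finally, by (2), passing to $P$ or $P^4$ changes each entry of the means and covariances by $O(\alpha)$. The dimension is at most $(d+1)^4$, so the changes have norm $O(\varepsilon^2)$. ∎

**Lemma 4.4.** *After Step 2, $\|MM^\top-I\|=O(\sqrt\varepsilon)$ and $T=\sum_{j=1}^dm_j^{\otimes4}+N$ with $\|N\|_F=O(\sqrt\varepsilon)$.*

*Proof.* Let $Q$ be safe. For any vector $u$, put $b=M^\top u$ and $F=(u\cdot x)^2$. By (1) and (2), $P[F]\ge\|b\|^2/4$ and $P[F^2]=O(\|b\|^4)$. Lemma 2.1(a) gives $Q[F]\ge\|b\|^2/8$. Since $Q[1]\le1$,
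$$Q[xx^\top]/Q[1]\succeq MM^\top/8 .$$
So each change of coordinates in Step 1 exists, and results in $\|M\|\le2$. By Lemmas 4.3, 2.2 and 2.1(b), the weighting stays safe, and Step 1 ends with $P[xx^\top]=I/3+O(\sqrt\varepsilon)$. By (2), also $P[xx^\top]=MM^\top/3+O(\varepsilon)$. This proves the first claim.

The quadruples form a $4\varepsilon$-corruption of the $n^4$ clean quadruples. The same three lemmas give the second claim. ∎

By polar decomposition, $M$ is within $O(\sqrt\varepsilon)$ of an orthogonal matrix. The law of $G$ is the same in every orthonormal basis. So, in analyzing Steps 3 and 4, we may assume $M=I+O(\sqrt\varepsilon)$. Then $w_j^*=e_j+O(\sqrt\varepsilon)$.

**Lemma 4.5.** *Every stored vector is within $O(\sqrt\varepsilon)$ of $\pm e_j$ for some $j\in[d]$. For each $i\in[d]$, one repetition of Step 3 stores such a vector with $j=i$ with probability at least $(2d)^{-C_2}$.*

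*Proof.* For every matrix $G$,
$$T(G)=M\,\mathrm{diag}(0,\,m_1^\top Gm_1,\dots,m_d^\top Gm_d)\,M^\top+N(G).\tag{6}$$
In particular, for every unit vector $u$,
$$T(uu^\top)=\Lambda_u+O(\sqrt\varepsilon),\qquad\Lambda_u=\mathrm{diag}(0,u_1^2,\dots,u_d^2).\tag{7}$$

Suppose this matrix has an eigenvalue $\lambda\ge3/4$ with unit eigenvector $w$. Then $u_j^2\ge2/3$ for some $j\in[d]$, and the other entries of $\Lambda_u$ are at most $1/3$. Since $\|(\lambda I-\Lambda_u)w\|=O(\sqrt\varepsilon)$, we get $w=\pm e_j+O(\sqrt\varepsilon)$.

Now fix $i$, and write $G=g\,e_ie_i^\top+G'$, where $g=G_{ii}$ is independent of $G'$. Each $m_j^\top G'm_j$ is a centered Gaussian of variance $O(1)$, and $\mathbb E\|N(G')\|_F^2\le\|N\|_F^2$. By (6),
$$\mathbb E\|T(G')\|\le L\quad\text{for some }L=O(\sqrt{\log2d}).$$
The independent events $\|T(G')\|\le2L$ and $g\ge200L$ have probabilities at least $1/2$ and $(2d)^{-O(1)}$, respectively. When both occur, (7) gives $\|T(G)/g-e_ie_i^\top\|\le0.02$. The top eigenvector $u$ of $T(G)$ then has $u_i^2\ge0.96$. By (7) again, a vector is stored, and it has $j=i$. ∎

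*Proof of Theorem 4.1.* Steps 1 and 2 filter at most $n$ and $n^4$ times, so the running time is polynomial. Lemma 4.4 gives the claim about singular values. By Lemma 4.5 and a union bound, with probability at least $1-\beta/2$ every $i\in[d]$ is represented among the stored vectors. Vectors with the same index are nearly parallel, and vectors with different indices are nearly orthogonal. So Step 4 keeps exactly one for each index. ∎

## 5 General Case

*Proof of Theorem 1.1.* Run Algorithm 4.2, and then run Algorithm 3.2 on its output. With probability at least $1-\beta$, both (2) and the conclusion of Theorem 4.1 hold.

For small $\varepsilon$, the hypotheses of Theorem 3.1 then hold up to the order and signs of the $w_i^0$. Order and signs do not matter: since $\phi_t$ is odd, permuting or negating the starting vectors does the same to the iterates and leaves the regions unchanged. So we may assume $\sum_i\|\hat w_i-w_i^*\|=O(\varepsilon)$.

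Each $f_i=\hat w_i\cdot x$ is a known affine function of the original point $y\in\mathbb R^d$, and
$$\sum_i\big(\mathbb E(f_i-s_i)^2\big)^{1/2}\le\|M\|\sum_i\|\hat w_i-w_i^*\|=O(\varepsilon).$$
By Lemma 1.2, $\widehat H=\{y:|f_i(y)|\le1\text{ for all }i\}$ is a parallelepiped with $d_{TV}(\widehat H,H)=O(\varepsilon)$. Inverting the map $(f_1,\dots,f_d)$ writes it as $\widehat A[-1,1]^d+\hat a$. ∎
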